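\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[Thas--Wallis parameters in odd characteristic]{Strongly regular graphs with Thas--Wallis parameters exist in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The secants of a maximal arc of degree $d$ in a projective plane of order $q$ form a strongly regular graph with parameters $((q+1)(q+1-q/d),\,qd,\,d^2+q-2d,\,d^2)$. Desarguesian planes of odd order contain no such arcs, and to our knowledge no graph with these parameters was known for any odd prime power $q$ and $\sqrt q<d<q$. We construct such graphs for $q=r^m$ and $d=r^{m-1}$, for all $m\geq 2$, whenever $r$ and $r-1$ are prime powers. This covers every power of $3$, of $5$, and of any other Fermat prime. The smallest new parameter set is $(700,243,90,81)$. For fixed $r$, the number of nonisomorphic graphs obtained is superexponential in the number of vertices. The construction joins a coclique to a graph of Wallis type by means of a symmetric design.
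\end{abstract}

\maketitle

\section{Background and motivation}

A $k$-regular graph on $v$ vertices is a $(v,k,\lambda,\mu)$ {\em strongly regular graph} (SRG) if two distinct vertices have $\lambda$ common neighbours when they are adjacent and $\mu$ when they are not. Let $1<d<q$. A {\em maximal arc} of degree $d$ in a projective plane of order $q$ is a nonempty set of points meeting every line in $0$ or $d$ points. It has $qd-q+d$ points, and $d$ divides $q$. Denniston~\cite{Den} found maximal arcs of all possible degrees in $PG(2,q)$ for $q$ even, while Ball, Blokhuis and Mazzocca~\cite{BBM} proved that there are none for $q$ odd.

A maximal arc in $PG(2,q)$ gives rise to SRGs in two classical ways. The first regards the arc as a set of directions in $GF(q)^3$, and produces a Cayley graph with the Denniston parameters. Davis, Huczynska, Johnson and Polhill~\cite{DHJP} showed that these parameters occur for odd $q$ in spite of the absence of arcs: they treated $q=p^m$ with $p$ prime and $d\in\{p,q/p\}$ (see also~\cite{BE,DeW}). The remaining degrees were settled by Bao, Xiang and Zhao~\cite{BXZ}, and the family was enlarged in~\cite{LDHJP}.

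We are concerned with the second way. The secants of the arc are the blocks of a $2$-$(qd-q+d,d,1)$ design. Joining two blocks when they meet gives an SRG with parameters
\begin{equation}\label{TW}
\bigl((q+1)(q+1-q/d),\ qd,\ d^2+q-2d,\ d^2\bigr).
\end{equation}
Its complement is the point graph of a partial geometry due to Thas~\cite{Thas} and Wallis~\cite{Wal73}, so we call \eqref{TW} the {\em Thas--Wallis parameters}. In view of~\cite{DHJP}, it is natural to ask whether they also survive in odd characteristic.

The geometry is of no help here. All the partial geometries with these parameters recorded in~\cite{GT} have $q$ a power of $2$, and even the additive generalization of a maximal arc has just one known example in odd characteristic~\cite{AB}. When $d$ is small one can forget the plane and construct the design directly: Wilson's theorem~\cite{Wil} provides it for fixed $d$ and all large multiples $q$ of $d$. The difficulty lies in the range $d>\sqrt q$, where the design has fewer than $d^3$ points. For $q$ an odd prime power we know of no earlier design or graph in this range. We prove the following.

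\begin{thm}\label{main}
Let $r\geq 3$ and $r-1$ be prime powers, let $m\geq 2$, and put $q=r^m$ and $d=r^{m-1}$. Then there is an SRG with the Thas--Wallis parameters \eqref{TW}. For fixed $r$ and $m\to\infty$, the number of nonisomorphic such graphs is at least $v^{(1/(2r-2)-o(1))v}$, where $v$ is the number of vertices.
\end{thm}

The odd values of $r$ covered by the theorem are $9$ and the Fermat primes $3,5,17,\ldots$. For $m\geq3$ the first parameter sets that they give are
$$(700,243,90,81),\qquad (6478,2187,756,729),\qquad (15246,3125,700,625).$$
The first is that of the block graph of a $2$-$(225,9,1)$ design, whose existence is, as far as we know, open. We do not construct these designs, and we do not reach all odd primes. The obstacle for the other primes is described in Section~\ref{future}.

Most of the edges of our graphs come from the method of Wallis~\cite{Wal71}, developed by Fon-Der-Flaass~\cite{FDF} and Muzychuk~\cite{Muz}, in which copies of an affine space are joined along the blocks of a Steiner system. The idea of attaching a coclique by means of a symmetric design was used by Kabanov~\cite{Kab} and by Gavrilyuk and Kabanov~\cite{GK} to obtain graphs with the parameters of the complement of a symplectic graph. The new observation is that, if the Steiner system has $q-r+1$ points and one parallel class is used inside each affine space, then the symmetric designs of Mitchell~\cite{Mit} remove the one unwanted eigenvalue and lead exactly to \eqref{TW}.

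Section~\ref{designs} constructs the two designs that we need. Section~\ref{characters} collects the facts about eigenvalues and characters used to recognize an SRG. The graphs are built in Section~\ref{construction}, as part of a family with one further parameter, and are counted in Section~\ref{counting}. Section~\ref{future} lists open problems.

\section{Two designs}\label{designs}

Throughout, $r\geq3$ is a prime power, $F=GF(r)$, $m\geq2$, and
$$q=r^m,\qquad d=r^{m-1},\qquad n=q-r+1.$$
We write $I$ and $J$ for identity and all-one matrices.

In this section we assume that $r-1$ is also a prime power. Both designs below are known: the first is due to Mitchell~\cite{Mit} (see also Rajkundlia~\cite{Raj}), and the second comes from a standard recursion. We include short proofs so that the graphs are completely explicit. Let $U=F^{m-1}$ and
$$P=\{\infty\}\cup\bigl((U\setminus\{0\})\times F\bigr),$$
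so that $|P|=1+(d-1)r=n$.

\begin{prop}\label{symmetric}
If $r-1$ is a prime power, there is a symmetric $2$-$(n,d,d/r)$ design.
\end{prop}

\begin{proof}
An affine plane of order $r-1$ has $r$ parallel classes of $r-1$ lines. Index the classes by $F$, and the lines of each class by $F^*$. A point of the plane then defines a function $f:F\to F^*$, which records the line through it in each class. We obtain $(r-1)^2$ functions, any two of which agree in exactly one place.

Let $\Phi$ contain one representative of each class of proportional nonzero linear functionals on $U$. Choose also a generator of each one-dimensional subspace of $U$, and for $u\neq0$ let $\bar u$ be the chosen generator of $Fu$. The blocks are the following subsets of $P$:
\begin{align*}
B_{\phi,f}&=\{(u,z):\phi(u)=f(z)\},\\
E_\gamma&=\{\infty\}\cup\{(u,\gamma(\bar u)):u\neq0\}.
\end{align*}
Here $\phi\in\Phi$, $f$ is one of the functions above, and $\gamma$ is any linear functional on $U$. Note that $\phi(u)=f(z)$ forces $u\neq0$. Every block has size $d$, and there are $(d-1)(r-1)+d=n$ blocks. We check that any two meet in $d/r$ points.
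\begin{itemize}
\item If $\phi\neq\phi'$, then $B_{\phi,f}\cap B_{\phi',f'}$ has $d/r^2$ points for each of the $r$ values of $z$.
\item If $f\neq f'$, then $B_{\phi,f}\cap B_{\phi,f'}$ has $d/r$ points for the unique $z$ with $f(z)=f'(z)$, and no others.
\item If $\gamma\neq\gamma'$, then $E_\gamma\cap E_{\gamma'}$ consists of $\infty$ and one point for each of the $d/r-1$ nonzero vectors of $\ker(\gamma-\gamma')$.
\item A subspace $F\bar u$ contains exactly one solution of $\phi(u)=f(\gamma(\bar u))$ if $\phi(\bar u)\neq0$, and none otherwise. Hence $|B_{\phi,f}\cap E_\gamma|=(d-d/r)/(r-1)=d/r$.
\end{itemize}
By Ryser's theorem, $n$ distinct $d$-subsets of an $n$-set with all pairwise intersections of size $d/r$ are the blocks of a symmetric $2$-$(n,d,d/r)$ design~\cite{BJL}.
\end{proof}

\begin{prop}\label{steiner}
If $r-1$ is a prime power, there is a $2$-$(n,r,1)$ design.
\end{prop}

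\begin{proof}
We again use the point set $P$. For each one-dimensional subspace $L$ of $U$, the set $\{\infty\}\cup((L\setminus\{0\})\times F)$ has $r^2-r+1$ points, and we place on it the lines of a projective plane of order $r-1$. For each affine line of $U$ not containing $0$, fix a parametrization $x\mapsto u_0+xu_1$ and add the $r^2$ blocks
$$\{(u_0+xu_1,\ a+bx):x\in F\},\qquad a,b\in F.$$
A pair $\{(u,z),(u',z')\}$ with $u,u'$ linearly independent lies in exactly one block of the second kind and in none of the first. Every other pair lies in exactly one block of the first kind and in none of the second.
\end{proof}

Our construction accepts a more general ingredient in place of the second design.

\begin{defn}
A {\em $\kappa$-GDD of type $j^n$} is a set of $jn$ points, partitioned into $n$ {\em groups} of size $j$, together with a family of $\kappa$-subsets called {\em lines}. Two distinct points lie on exactly one line if they are in different groups, and on no line if they are in the same group.
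\end{defn}

In particular, an $r$-GDD of type $1^n$ is a $2$-$(n,r,1)$ design.

\section{Eigenvalues and characters}\label{characters}

We view the adjacency matrix $A$ of a graph as an operator on complex functions of the vertices: $(Ag)(x)$ is the sum of $g$ over the neighbours of $x$. The following criterion is standard~\cite{BVM}.

\begin{lemma}\label{criterion}
Suppose that a graph is $k$-regular and that every eigenvalue of $A$ on the functions with sum zero is $\theta$ or $\tau$. Then the graph is strongly regular, with $\mu=k+\theta\tau$ and $\lambda=\mu+\theta+\tau$.
\end{lemma}

\begin{proof}
The symmetric matrix $(A-\theta I)(A-\tau I)$ annihilates all functions with sum zero, so it is a multiple of $J$. Its diagonal entries equal $k+\theta\tau$. Comparing the off-diagonal entries gives the result.
\end{proof}

We will apply characters to the individual affine spaces from which the graph is assembled. Let $V=F^m$ and fix a nonprincipal additive character $\psi$ of $F$. As $\phi$ runs over the linear functionals on $V$, the functions $\psi\circ\phi$ form a basis for the functions on $V$. Those with $\phi\neq0$ have sum zero.

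\begin{lemma}\label{hyperplane}
Let $\phi,\phi'$ be linear functionals on $V$ with $\phi'\neq0$, and let $b\in F$. Then
$$\sum_{u:\ \phi'(u)=b}\psi(\phi(u))=
\begin{cases} d\,\psi(cb)&\text{if }\phi=c\phi'\text{ with }c\in F,\\ 0&\text{if }\phi\notin F\phi'.\end{cases}$$
\end{lemma}

\begin{proof}
In the first case all $d$ terms are equal. In the second, $\phi$ takes every value of $F$ equally often on the hyperplane $\phi'(u)=b$.
\end{proof}

\section{Main construction}\label{construction}

Let $j\geq1$ and put $\kappa=(r-1)j+1$. The Thas--Wallis parameters will correspond to $j=1$ and $\kappa=r$. We make no assumption on $r-1$ for the moment, and suppose instead that we are given:
\begin{itemize}
\item[(a)] a symmetric $2$-$(n,d,d/r)$ design, with point set $C$ and blocks $B_1,\ldots,B_n$;
\item[(b)] a $\kappa$-GDD of type $j^n$, with point set $Y$ and groups $Y_1,\ldots,Y_n$.
\end{itemize}
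The number of lines through a point of $Y$ is
$$\rho=\frac{j(n-1)}{\kappa-1}=\frac{q-r}{r-1}=\frac{q-1}{r-1}-1.$$
We may therefore list representatives of the classes of proportional nonzero linear functionals on $V$ as $\phi_0,\phi_1,\ldots,\phi_\rho$. For each $a\in Y$, choose any bijection $L\mapsto\phi_{a,L}$ from the lines through $a$ to $\{\phi_1,\ldots,\phi_\rho\}$.

Define a graph $\Gamma$ on the disjoint union of $C$ and the sets $V_a=\{a\}\times V$, $a\in Y$, as follows.
\begin{itemize}
\item[(i)] There are no edges inside $C$.
\item[(ii)] For $a\in Y_i$, every vertex of $V_a$ is adjacent to the points of $B_i$ and to no other points of $C$.
\item[(iii)] The vertices $(a,u)$ and $(a,u')$ are adjacent if and only if $\phi_0(u)\neq\phi_0(u')$.
\item[(iv)] If $a\neq b$ lie in the same group, every vertex of $V_a$ is adjacent to every vertex of $V_b$.
\item[(v)] If $a$ and $b$ lie in different groups and $L$ is the line through them, then $(a,u)$ and $(b,u')$ are adjacent if and only if $\phi_{a,L}(u)=\phi_{b,L}(u')$.
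\end{itemize}

\begin{thm}\label{general}
The graph $\Gamma$ is strongly regular with parameters
\begin{equation}\label{par}
\bigl((jq+1)(q-r+1),\ jqd,\ jd^2+j(q-d)-d,\ jd^2\bigr).
\end{equation}
\end{thm}

\begin{proof}
There are $n+jnq$ vertices. A point of $C$ lies in $d$ blocks, so its degree is $k=jqd$. By rules (ii)--(v), a vertex of $V_a$ has degree
$$d+(q-d)+(j-1)q+j(n-1)d=jq+j(q-r)d=jqd.$$
Thus $\Gamma$ is $k$-regular. Put
$$\theta=(\kappa-1)d=j(q-d).$$
We show that, apart from one eigenvalue $k$ belonging to the constant function, every eigenvalue of $A$ is $\theta$ or $-d$.

For $a\in Y$ and a nonzero linear functional $\phi$, let $e_{a,\phi}$ take the value $\psi(\phi(u))$ at $(a,u)$ and vanish outside $V_a$. The space of all functions on $\Gamma$ is the direct sum of the span of the $e_{a,\phi}$ and the space of functions that are constant on each $V_a$. For a given $a$, each nonzero $\phi$ is uniquely of the form $c\phi_0$ or $c\phi_{a,L}$ with $c\in F^*$. This gives three cases.

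In the first two cases we use the following remark. A vertex in $C$, or in $V_b$ with $b\neq a$ in the group of $a$, is adjacent to all or none of $V_a$. Since $e_{a,\phi}$ has sum zero, $Ae_{a,\phi}$ vanishes at such a vertex.

\begin{description}
\item[Case 1: $e_{a,\phi}$ with $\phi=c\phi_0$]
If $b$ is not in the group of $a$, the neighbours in $V_a$ of a vertex of $V_b$ form a level set of one of $\phi_1,\ldots,\phi_\rho$. So $Ae_{a,\phi}$ vanishes on $V_b$ by Lemma~\ref{hyperplane}. The neighbours of $(a,u)$ in $V_a$ form the complement of the level set of $\phi_0$ through $u$, so the value of $Ae_{a,\phi}$ at $(a,u)$ is $-d\,\psi(c\phi_0(u))$. Hence
$$Ae_{a,\phi}=-d\,e_{a,\phi}.$$

\item[Case 2: $e_{a,\phi}$ with $\phi=c\phi_{a,L}$]
By Lemma~\ref{hyperplane}, $Ae_{a,\phi}$ vanishes on $V_a$, and also on $V_b$ whenever $b$ is joined to $a$ by a line other than $L$. For $b\in L\setminus\{a\}$, the same lemma gives the value $d\,\psi(c\phi_{b,L}(u))$ at $(b,u)$. Hence
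$$Ae_{a,c\phi_{a,L}}=d\sum_{b\in L\setminus\{a\}}e_{b,c\phi_{b,L}}.$$
For fixed $L$ and $c$, the $\kappa$ functions $e_{a,c\phi_{a,L}}$ with $a\in L$ therefore span an invariant subspace on which $A$ has matrix $d(J-I)$. Its eigenvalues are $(\kappa-1)d=\theta$ and $-d$.

\item[Case 3: functions constant on each $V_a$]
Such a function is a pair $(g,h)$, where $g$ is a function on $C$ and $h$ is a function on $Y$. Let $H(i)=\sum_{a\in Y_i}h(a)$, and let $M$ be the block-by-point incidence matrix of the symmetric design. Then
\begin{equation}\label{incidence}
MJ=JM=dJ,\qquad MM^T=M^TM=\Bigl(d-\frac dr\Bigr)I+\frac dr J.
\end{equation}
The adjacency rules give $A(g,h)=(g',h')$, where $g'=qM^TH$ and
$$h'(a)=(Mg)(i)-d\,h(a)+(q-d)H(i)+d\sum_{b\in Y}h(b)\qquad(a\in Y_i).$$
We split the space of pairs into three invariant subspaces.

First, if $g=0$ and $H=0$, then $A(g,h)=-d\,(g,h)$.

Second, suppose that $h$ is constant on each group and that $g$ and $H$ both have sum zero. In the coordinates $(g,H)$ the operator is
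$$A(g,H)=\bigl(qM^TH,\ jMg+(\theta-d)H\bigr).$$
By \eqref{incidence} this subspace is invariant, and
\begin{align*}
\bigl(A^2-(\theta-d)A\bigr)(g,H)&=\bigl(jqM^TMg,\ jqMM^TH\bigr)\\
&=jq\Bigl(d-\frac dr\Bigr)(g,H)=\theta d\,(g,H).
\end{align*}
So $(A-\theta I)(A+dI)=0$ on this subspace.

Third, on the pairs with $g$ and $h$ both constant, $A$ has matrix
$$\begin{pmatrix}0&k\\ d&k-d\end{pmatrix},$$
whose eigenvalues are $k$ and $-d$.
\end{description}

Lemma~\ref{criterion} now shows that $\Gamma$ is strongly regular, with $\mu=k-\theta d=jd^2$ and $\lambda=\mu+\theta-d$.
\end{proof}

When $j=1$, the parameters \eqref{par} are those of \eqref{TW}. If $r-1$ is a prime power, Propositions~\ref{symmetric} and~\ref{steiner} supply (a) and (b). This proves the existence statement of Theorem~\ref{main}.

For example, take $r=m=3$. The ingredients are a symmetric $2$-$(25,9,3)$ design and any Steiner triple system on $25$ points. The resulting $(700,243,90,81)$ graph consists of a coclique of size $25$ and $25$ copies of $K_{9,9,9}$, joined by rules (ii) and (v).

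For Fermat primes we obtain the same two degrees as were obtained in~\cite{DHJP} for the Denniston parameters.

\begin{cor}
Let $p$ be a Fermat prime, $m\geq2$ and $q=p^m$. Then SRGs with the Thas--Wallis parameters exist for both of the degrees $p$ and $q/p$.
\end{cor}

\begin{proof}
The degree $q/p$ has just been treated. For the degree $p$, apply Proposition~\ref{steiner} with $r=p$ and exponent $m$ replaced by $2$; this gives a projective plane of order $p-1$. Replace each of its points by $p$ points forming a block, and each of its lines by a transversal design with $p$ groups of size $p$, as in the proof of Proposition~\ref{steiner}. This operation turns any $2$-$(N,p,1)$ design into a $2$-$(pN,p,1)$ design. Here it gives the required design on $p^3-p^2+p$ points, which is the case $m=2$.

For $m\geq3$, let $n_m=p^m-p^{m-1}+1$. By the same operation it suffices to have a $2$-$(n_m,p,1)$ design, since $pn_m=qp-q+p$. We have $n_m-1=p(n_{m-1}-1)$ and $n_{m-1}-1=p^{m-2}(p-1)$. By MacNeish's product construction~\cite{BJL} there is a transversal design with $p$ groups of size $p^{m-2}(p-1)$. Add one new point, and place a $2$-$(n_{m-1},p,1)$ design on each group together with that point. Induction on $m$, starting from the plane of order $p-1$, completes the proof.
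\end{proof}

Larger values of $j$ give further infinite families. We use the asymptotic existence theorem for group divisible designs (see~\cite{LW}): for fixed $\kappa$ and $j$, a $\kappa$-GDD of type $j^n$ exists for every sufficiently large $n$ such that $\kappa-1$ divides $j(n-1)$ and $\kappa(\kappa-1)$ divides $j^2n(n-1)$.

\begin{cor}
Let $r\geq3$ and $r-1$ be prime powers and let $j\geq1$. An SRG with parameters \eqref{par} exists for every sufficiently large $m$ such that $\kappa=(r-1)j+1$ divides $(q-r)(q-r+1)$. If $\gcd(j-1,r)=1$, there are infinitely many such $m$.
\end{cor}

\begin{proof}
The number $\kappa-1=(r-1)j$ divides $j(n-1)=j(q-r)$ and is coprime to $\kappa$. So both divisibility conditions hold when $\kappa$ divides $n(n-1)$, and Theorem~\ref{general} applies for large $m$. If $\gcd(j-1,r)=1$, then $r$ is a unit modulo $\kappa$, so $r^m\equiv r\pmod\kappa$ for infinitely many $m$.
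\end{proof}

\section{Counting the graphs}\label{counting}

The bijections $L\mapsto\phi_{a,L}$ were arbitrary. We now show that few different choices of them lead to isomorphic graphs.

\begin{prop}\label{count}
Let $j=1$ and fix the designs {\rm(a)} and {\rm(b)}. The construction produces at least
$$\left(\frac{\rho!}{v\,q^{m+2}}\right)^{n}$$
pairwise nonisomorphic graphs, where $v=(q+1)n$.
\end{prop}

\begin{proof}
There are $(\rho!)^n$ choices of the bijections. They give distinct graphs on the same vertex set, because the edges between $V_a$ and $V_b$ determine the kernel of $\phi_{a,L}$, where $L$ is the line through $a$ and $b$.

Fix one of these graphs, $\Gamma$. We bound the number of permutations $\sigma$ of the vertex set that are isomorphisms to $\Gamma$ from some graph $\Gamma'$ of the family. Each such $\sigma$ determines $\Gamma'$.

There are at most $v^n$ possibilities for the restriction of $\sigma$ to $C$; fix one. If $Y_i=\{a\}$, then $\sigma(V_a)$ is the set of vertices of $\Gamma$ whose neighbourhood in $\sigma(C)$ is $\sigma(B_i)$. So all the sets $\sigma(V_a)$ are determined.

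In $\Gamma'$, the affine hyperplanes of $V_a$ are precisely the maximal cocliques of $V_a$ and the neighbourhoods in $V_a$ of the vertices of the other sets $V_b$. Hence the collection of their images under $\sigma$ is also determined. Two possible restrictions of $\sigma$ to $V_a$ therefore differ by a permutation of $V$ that preserves the set of affine hyperplanes. Such a permutation belongs to $A\Gamma L(m,r)$, which has order at most $q^{m+2}$.

It follows that at most $(vq^{m+2})^n$ graphs of the family are isomorphic to $\Gamma$.
\end{proof}

For fixed $r$ and $m\to\infty$ we have $n\sim q$, $\rho\sim q/(r-1)$ and $v\sim q^2$. The logarithm of the bound in Proposition~\ref{count} is therefore
$$(1+o(1))\,\frac{q^2\log q}{r-1}=(1+o(1))\,\frac{v\log v}{2(r-1)}.$$
This completes the proof of Theorem~\ref{main}.

\section{Future directions}\label{future}

Both classical families of graph parameters attached to maximal arcs are now known to occur in odd characteristic with degree larger than $\sqrt q$. For the Thas--Wallis family much remains open.

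\begin{itemize}
\item Do the graphs exist for every odd prime? For any prime power $r$, ingredient (b) with $j=1$ exists for all large $m$ by~\cite{Wil}, so only the symmetric design is missing. That design cannot always be supplied. For $r=7$ and $m$ even, the Bruck--Ryser--Chowla theorem would require a nonzero integer solution of $x^2+z^2=6y^2$, and there is none. This obstructs our construction, but says nothing against the graphs.
\item Treat the other degrees. For $q=3^5$, is there a graph with parameters \eqref{TW} and degree $27$?
\item Can a graph with parameters \eqref{TW}, where $q$ is an odd prime power and $\sqrt q<d<q$, be the block graph of a design?
\item Can such a graph be a Cayley graph? This would give partial difference sets with maximal arc parameters in groups whose order is not a prime power, in the spirit of a question asked in~\cite{DHJP}.
\end{itemize}

\end{document}
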